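\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbf{T}}
\def\1{\mathbf{1}}
\def\mM{\mathfrak{M}}
\def\mN{\mathfrak{N}}
\def\mX{\mathfrak{X}}
\def\mY{\mathfrak{Y}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\noindent{\Large\bf A Short Construction of Dyson's Model\\[1mm]
with an Infinite Number of Particles}

\begin{center}
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent{\bf Abstract:}
Katori and Tanemura proved that Dyson's model with $\beta=2$ can be started
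from a large class of infinite configurations, that the resulting process is
determinantal, and that it depends continuously on the initial configuration
in a suitable topology. We give a short proof of these theorems. The
correlation kernel is a Gaussian integral of a ratio $F(w)/F(z)$, where $F$ is
an entire function vanishing on the initial configuration. An elementary
inequality bounds this ratio, along the whole contour of integration, in terms
of the value of $F'/F$ at a single point. Existence and continuity then follow
from one application of the dominated convergence theorem, and multiple points
require no further estimate.

\section{Introduction}

Dyson \cite{Dys62} found that the eigenvalues of a Brownian motion on the
$N\times N$ Hermitian matrices solve the stochastic differential equations
\begin{equation}
dX_j(t)=dB_j(t)+\sum_{k\neq j}\frac{dt}{X_j(t)-X_k(t)},
\qquad 1\le j\le N,
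\label{eq:dyson}
\end{equation}
driven by independent standard Brownian motions $B_j$. This is the member
$\beta=2$ of his family of log-gas dynamics, and we refer to it as
{\it Dyson's model}. For $N=\infty$ the drift is typically not absolutely
summable, and the existence of the dynamics becomes a problem. The equilibrium
case was studied by Spohn \cite{Spo87} and Osada \cite{Osa96}. Multitime
correlation functions were expressed as determinants by Eynard and Mehta
\cite{EM98} and by Nagao and Forrester \cite{NF98}. Katori and Tanemura
\cite{KT10} used this structure to start the infinite system from explicit
deterministic configurations. Their two main theorems are the subject of this
paper. A different construction, based on the equations themselves, was later
given by Tsai \cite{Tsai16}.

Let $\mM$ be the Polish space of locally finite point configurations on $\R$,
regarded as integer-valued measures with the vague topology, and let $\mM_0$
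consist of those without multiple points. Sums and products over $a\in\xi$
count multiplicities, and $\xi_L$ is the restriction of $\xi$ to $[-L,L]$. We
use the heat kernel
\[
p(t,y|x)=\frac{e^{-(y-x)^2/2t}}{\sqrt{2\pi t}},\qquad t>0,\quad x,y\in\C .
\]

Let $\K(s,x;t,y)$ be continuous in $(x,y)\in\R^2$ for all $s,t>0$. An
$\mM$-valued process $\Xi$ is {\it determinantal with correlation kernel} $\K$
if, for each finite set $\T\subset(0,\infty)$ and each continuous
$f:\T\times\R\to\R$ of compact support,
\begin{equation}
\E\exp\Big\{\sum_{t\in\T}\sum_{x\in\Xi(t)}f(t,x)\Big\}
=\sum_{k\ge0}\frac1{k!}\int_{(\T\times\R)^k}
\det_{1\le j,l\le k}[\K(u_j;u_l)]\prod_{j=1}^k(e^{f(u_j)}-1)\,du_j .
\label{eq:det}
\end{equation}
Here $du$ is counting measure times Lebesgue measure. For finite $\xi$, Dyson's
model $\P_\xi$ started from $\xi$ is determinantal with an explicit kernel
$\K^\xi$. For general $\xi$ we follow \cite{KT10} and call the process
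{\it well defined with correlation kernel} $\K^\xi$ if, as $L\to\infty$, the
kernels $\K^{\xi_L}$ converge to a function $\K^\xi$ continuous in $(x,y)$, and
the finite dimensional distributions of $\P_{\xi_L}$ converge weakly to those
of a law $\P_\xi$ on $\mM^{[0,\infty)}$ that is determinantal with kernel
$\K^\xi$.

In \cite{KT10} the kernel is written as a series over the initial particles.
Its terms are large when particles are close together. The proof therefore
either assumes that they are separated, or groups them into clusters and
expands each cluster in Schur functions, complete symmetric functions and
Hermite polynomials.

The closest later work is that of Assiotis and Li \cite{AL26}. They retain a
double integral over unbounded contours and pass to the limit by dominated
convergence. As explained in \cite[Section 1.3]{AL26}, they encode the initial
data in coordinates depending on a cutoff, and show that convergence of the
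coordinates gives convergence of the associated entire functions. They then
split each function into a finite core and a tail of genus one, and prove two
estimates uniformly along the sequence: an upper bound in the plane, and a
bound for the reciprocal on the contour. Their results go beyond \cite{KT10}
in several directions that we do not pursue, and our Theorem~\ref{thm:main} is
in substance a case of their Theorem~A(i).

What we contribute is a simpler proof. We too use an unbounded contour and
dominated convergence, but we never estimate the entire function $F$ and its
reciprocal separately. We apply
$|1+u|\le\exp(\Re u+|u|^2/2)$ directly to the factors of $F(w)/F(z)$, and obtain
in a few lines
\begin{equation}
\left|\frac{F(w)}{F(z)}\right|
\le\exp\left\{\frac{26}{R}\left|\frac{F'(iR)}{F(iR)}\right|
\big(|z|^2+|w|^2\big)\right\}
\label{eq:intro}
\end{equation}
for all $w\in\C$ and all $z$ on a contour through $\pm iR$. The coefficient
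tends to zero as $R\to\infty$. It involves $F$ at one point only, so the bound
is automatically uniform along a convergent sequence of entire functions. Thus
existence and continuity need no clusters, no coordinates, no division into
core and tail, and no uniform control of distant particles. The same bound
yields the series form of the kernel. The inequality for $|1+u|$ is the one
behind the classical estimate of Sz\'asz for polynomials with zeros in a
half-plane \cite{Sza43,Kne19}; here it is centred at the moving point $z$.

Apart from textbook facts, we quote only standard descriptions of the finite
system and the Eynard--Mehta theorem, all stated in Section~4.1. No result of
\cite{KT10} or \cite{AL26} is used. Section~2 contains the statements.
Section~3 introduces the entire functions and establishes \eqref{eq:intro}, and
the remaining proofs are in Section~4.

\section{Preliminaries and Main Results}

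For a finite configuration $\xi$ put
\[
\Phi(\xi,z,w)=\prod_{a\in\xi,\ a\ne z}\frac{a-w}{a-z},
\qquad
G_\xi(z)=\sum_{a\in\xi}\frac1{a-z},
\]
where $z,w\in\C$, and $z\notin\supp\xi$ in the second formula. Our starting
point is the known kernel of the finite system.

\begin{prop}\label{prop:finite}
If $\xi\in\mM_0$ is finite, then $\P_\xi$ is determinantal with kernel
\begin{equation}
\begin{split}
\K^\xi(s,x;t,y)={}&\sum_{a\in\xi}p(s,x|a)\int_\R dy'\,p(t,-iy|y')\,\Phi(\xi,a,iy')\\
&-\1(s>t)\,p(s-t,x|y).
\end{split}
\label{eq:series}
\end{equation}
\end{prop}

For $\xi\in\mM$ and $\alpha>0$ let
\[
M(\xi)=\lim_{L\to\infty}\sum_{a\in\xi_L,\ a\ne0}\frac1a,
\qquad
M_\alpha(\xi)=\Big(\sum_{a\in\xi,\ a\neq0}|a|^{-\alpha}\Big)^{1/\alpha}.
\]
Denote by $\mN$ the set of configurations for which $M(\xi)$ exists as a finite
limit and $M_2(\xi)<\infty$. For $\xi\in\mN$ we define $\Phi(\xi,z,w)$ and
$G_\xi(z)$ as the limits of the corresponding quantities for $\xi_L$. These
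limits exist by Section~3.1. The following notion is taken from
\cite[Definition 2.3]{KT10}.

\begin{df}
A sequence $\xi^{(n)}\in\mN$ converges $\Phi$-moderately to $\xi\in\mN$ if
$\Phi(\xi^{(n)},i,\cdot)\to\Phi(\xi,i,\cdot)$ locally uniformly on $\C$.
\end{df}

For $R\ge1$ let $\Gamma_R$ be the positively oriented boundary of the region
\[
D_R=\{z\in\C:\ |\Im z|<R+|\Re z|/2\},
\]
and put $\varepsilon_R(\xi)=|G_\xi(iR)|/R$. Given $s,t>0$, we write
$T=\max(s,t)$ and call $R$ {\it admissible} for $\xi$ if
\begin{equation}
26\,\varepsilon_R(\xi)<\frac1{8T}.
\label{eq:adm}
\end{equation}
We shall see in \eqref{eq:eps} that every sufficiently large $R$ is admissible.

\begin{thm}\label{thm:main}
{\rm (i)} For every $\xi\in\mN$ the process is well defined, with correlation
kernel
\begin{equation}
\begin{split}
\K^\xi(s,x;t,y)={}&\frac1{2\pi i}\int_{\Gamma_R}dz\int_\R dy'\,
p(s,x|z)\,p(t,-iy|y')\,\frac{\Phi(\xi,z,iy')-1}{iy'-z}\\
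&-\1(s>t)\,p(s-t,x|y).
\end{split}
\label{eq:kernel}
\end{equation}
Here $R$ is any admissible number, and the integral converges absolutely.

\noindent{\rm (ii)} If $\xi^{(n)}\to\xi$ $\Phi$-moderately in $\mN$, then
$\K^{\xi^{(n)}}\to\K^\xi$ locally uniformly in $(x,y)$ for all $s,t>0$, and
$\P_{\xi^{(n)}}\to\P_\xi$ weakly in the sense of finite dimensional
distributions.
\end{thm}

To return to the series \eqref{eq:series}, we use the set
\[
S(\xi)=\big\{r\in\R:\ |r|\ge2,\ \ |a-r|\ge r^{-2}
\text{ for all }a\in\supp\xi\setminus\{r\}\big\}.
\]

\begin{thm}\label{thm:series}
Let $\xi\in\mN\cap\mM_0$, and assume $M_\alpha(\xi)<\infty$ for some
$\alpha\in(1,2)$. Then $S(\xi)\setminus\supp\xi$ is unbounded in both
directions. Formula \eqref{eq:series} holds when the sum is taken over
$r_-<a<r_+$ and $r_\pm\to\pm\infty$ through this set. If all but finitely many
points of $\xi$ belong to $S(\xi)$, the series converges absolutely.
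\end{thm}

We now recall the hypotheses of \cite{KT10}, writing
$g^\kappa(x)=\mathrm{sgn}(x)|x|^\kappa$.
\begin{description}
\item[(C.1)] $M(\xi)$ exists and is finite.
\item[(C.2)] (i) $M_\alpha(\xi)<\infty$ for some $\alpha\in(1,2)$.

(ii) For some $\beta,C_2>0$ and all $a\in\supp\xi$,
\[
\sum_{b\in\xi,\ b^2\ne a^2}\frac1{|b^2-a^2|}\le C_2\,(|a|\vee1)^{-\beta}.
\]
\item[(C.3)] For some $\kappa\in(1/2,1)$ and $m\in\N$, every interval
$[g^\kappa(k),g^\kappa(k+1)]$, $k\in\Z$, contains at most $m$ points of $\xi$.
\end{description}
Let $\mX_0$ be the set of $\xi\in\mM_0$ satisfying (C.1) and (C.2). Let
$\mY^\kappa_m$ be the set of $\xi\in\mM$ satisfying (C.1) and (C.3), let $\mY$
be the union of these sets, and put $\mY_0=\mY\cap\mM_0$. For
$\xi\in\mY^\kappa_m$, choose in each $(g^\kappa(k),g^\kappa(k+1))$ a closed
interval $I_k$ that contains no particle and has relative length at least
$1/(2m+1)$. The particles between two consecutive intervals $I_k$ form a
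{\it cluster}.

\begin{cor}[{\cite[Theorems 2.2 and 2.4]{KT10}}]\label{cor:KT}
\leavevmode
\begin{itemize}
\item[\rm(i)] For $\xi\in\mX_0$ the process is well defined, and its kernel is
the absolutely convergent series \eqref{eq:series}.
\item[\rm(ii)] For $\xi\in\mY$ the process is well defined. If $\xi\in\mY_0$,
its kernel is \eqref{eq:series}, summed cluster by cluster.
\item[\rm(iii)] If $\xi^{(n)},\xi\in\mY^\kappa_m$ and $\xi^{(n)}\to\xi$
$\Phi$-moderately, then $\P_{\xi^{(n)}}\to\P_\xi$ weakly in the sense of finite
dimensional distributions.
\end{itemize}
\end{cor}

Summation by clusters is also the sense in which (ii) is proved in
\cite{KT10}. Some grouping is necessary; see Remark~1 in Section~4.4.

\section{Special Functions}

\subsection{The entire function of a configuration}

Let $\xi\in\mN$. As $|a|\to\infty$,
\[
\log\frac{a-w}{a-i}=\frac{i-w}{a}+O(a^{-2})
\]
locally uniformly in $w$. Hence $\Phi(\xi_L,i,\cdot)$ converges locally
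uniformly to an entire function $F_\xi=\Phi(\xi,i,\cdot)$, whose zeros, with
their multiplicities, are the points of $\xi$. In particular $\xi_L\to\xi$
$\Phi$-moderately. Passing to the limit from $\xi_L$, we get
\begin{equation}
\Phi(\xi,z,w)=\frac{F_\xi(w)}{F_\xi(z)},\qquad
G_\xi(z)=-\frac{F_\xi'(z)}{F_\xi(z)},\qquad z\notin\supp\xi .
\label{eq:ratio}
\end{equation}
The limit $\Phi(\xi,a,w)$ exists also for $a\in\supp\xi$, as one sees by
removing the particles at $a$. If $a$ is a simple point, it equals
$F_\xi(w)/\{(w-a)F_\xi'(a)\}$. We record three consequences.

First, for fixed $w$ the function
\[
Q_\xi(z,w)=\frac{\Phi(\xi,z,w)-1}{w-z}=\frac{F_\xi(w)-F_\xi(z)}{(w-z)F_\xi(z)}
\]
is meromorphic in $z$, with poles only on $\supp\xi$. At a simple point $a$,
\begin{equation}
\operatorname*{Res}_{z=a}Q_\xi(z,w)=\Phi(\xi,a,w).
\label{eq:res}
\end{equation}
This is the integrand of Hermite's interpolation formula. It also appears in
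the course of the proof of \cite[Proposition 2.1]{KT10}.

Second, if $\xi^{(n)}\to\xi$ $\Phi$-moderately, then \eqref{eq:ratio} gives
\begin{equation}
\Phi(\xi^{(n)},z,w)\to\Phi(\xi,z,w)\quad(z\notin\R),
\qquad
\varepsilon_R(\xi^{(n)})\to\varepsilon_R(\xi),
\label{eq:moderate}
\end{equation}
and $\xi^{(n)}\to\xi$ vaguely by Hurwitz's theorem.

Third, for $R\ge1$,
\begin{equation}
\varepsilon_R(\xi)\le\frac{|G_\xi(i)|}{R}
+\sum_{a\in\xi}\frac1{|a-iR|\,|a-i|}\ \longrightarrow\ 0
\qquad(R\to\infty).
\label{eq:eps}
\end{equation}
The inequality comes from expanding $G_\xi(iR)-G_\xi(i)$, and the terms of the
sum are dominated by $(1+a^2)^{-1}$.

\subsection{A bound for the ratio}

\begin{lem}\label{lem:key}
For $\xi\in\mN$, $R\ge1$, $z\in\Gamma_R$ and $w\in\C$,
\[
|\Phi(\xi,z,w)|\le\exp\big\{26\,\varepsilon_R(\xi)\,(|z|^2+|w|^2)\big\}.
\]
\end{lem}

\begin{proof}
Both sides are limits of their values at $\xi_L$, so we may take $\xi$ finite.
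By conjugation we may take $\Im z>0$. Apply
$|1+u|^2=1+2\Re u+|u|^2\le e^{2\Re u+|u|^2}$ with $u=(z-w)/(a-z)$, and multiply
over $a\in\xi$. This gives
\begin{equation}
\log|\Phi(\xi,z,w)|\le|z-w|\,|G_\xi(z)|
+\frac{|z-w|^2}2\sum_{a\in\xi}\frac1{|a-z|^2}.
\label{eq:szasz}
\end{equation}
We compare $z$ with $iR$. Writing $\varepsilon=\varepsilon_R(\xi)$, we have
\[
\sum_{a\in\xi}\frac1{|a-iR|^2}=\frac{\Im G_\xi(iR)}R\le\varepsilon .
\]
For real $a$, the shape of $\Gamma_R$ gives $|z-iR|\le3\,\Im z\le3|a-z|$, and
so $|a-iR|\le4|a-z|$. The sum in \eqref{eq:szasz} is therefore at most
$16\varepsilon$. Since $R\le|z|$ and $|z-iR|\le|z|$, we also have
\[
|G_\xi(z)|\le|G_\xi(iR)|+\sum_{a\in\xi}\frac{|z-iR|}{|a-z|\,|a-iR|}
\le\varepsilon R+4\varepsilon|z|\le5\varepsilon|z| .
\]
Thus \eqref{eq:szasz} is at most
$13\varepsilon(|z|+|w|)^2\le26\varepsilon(|z|^2+|w|^2)$.
\end{proof}

\section{Proofs of Results}

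\subsection{Proof of Proposition \ref{prop:finite}}

We use three classical facts about a finite configuration
$\xi=\sum_{j=1}^N\delta_{a_j}$.

\smallskip\noindent(a) $\P_\xi$ is the law of the spectrum of
$\mathrm{diag}(a_1,\dots,a_N)+H(t)$, where $H$ is a Hermitian Brownian motion
started at zero \cite{Dys62}. Hence its finite dimensional distributions are
weakly continuous in $(a_1,\dots,a_N)\in\R^N$, including where points coincide.

\smallskip\noindent(b) Let $a_1<\dots<a_N$ and $h(\mathbf x)=\prod_{j<k}(x_k-x_j)$.
The ordered positions at times $0<t_1<\dots<t_M$ have joint density
\begin{equation}
\frac{h(\mathbf x^{(M)})}{h(\mathbf a)}\prod_{m=1}^M
\det_{1\le j,k\le N}\big[p(t_m-t_{m-1},x^{(m)}_j|x^{(m-1)}_k)\big],
\label{eq:density}
\end{equation}
where $t_0=0$ and $\mathbf x^{(0)}=\mathbf a$ \cite{KM59,Gra99}.

\smallskip\noindent(c) The Eynard--Mehta theorem (\cite{EM98}; see
\cite[Section 2.3]{Joh06}) reads as follows for heat kernels. Suppose that the
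ordered positions have joint densities
\[
\det[\phi_j(t_1,x^{(1)}_k)]\,
\prod_{m=2}^M\det[p(t_m-t_{m-1},x^{(m)}_j|x^{(m-1)}_k)]\;
\det[\psi_j(t_M,x^{(M)}_k)].
\]
Suppose also that, for $0<s<t$ and with all integrals absolutely convergent,
\begin{gather*}
\int_\R\phi_j(s,x)p(t-s,y|x)\,dx=\phi_j(t,y),\qquad
\int_\R p(t-s,y|x)\psi_j(t,y)\,dy=\psi_j(s,x),\\
\int_\R\phi_j(t,x)\psi_k(t,x)\,dx=\delta_{jk}.
\end{gather*}
Then the process is determinantal with kernel
\[
\sum_{j=1}^N\phi_j(s,x)\psi_j(t,y)-\1(s>t)p(s-t,x|y).
\]

\begin{proof}[Proof of Proposition \ref{prop:finite}]
As in \cite{KT13}, we use the Lagrange polynomials
$\ell_j=\Phi(\xi,a_j,\cdot)$, which satisfy $\ell_j(a_k)=\delta_{jk}$. For a
polynomial $q$, computing Gaussian moments gives
\[
\int_\R p(t,y|x)q(y)\,dy=(e^{t\partial^2/2}q)(x),\qquad
\int_\R p(t,-iy|y')q(iy')\,dy'=(e^{-t\partial^2/2}q)(y),
\]
where the exponential series terminate. Take
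\[
\phi_j(t,x)=p(t,x|a_j),\qquad\psi_j(t,\cdot)=e^{-t\partial^2/2}\ell_j .
\]
The first two relations in (c) are the semigroup property, and the third is
$\ell_k(a_j)=\delta_{jk}$. The operator $e^{-t\partial^2/2}$ has determinant
one on the polynomials of degree less than $N$. Hence
\[
\det[\psi_j(t,x_k)]=\det[\ell_j(x_k)]=h(\mathbf x)/h(\mathbf a),
\]
because the middle term is a constant multiple of $h(\mathbf x)$ and equals one
at $\mathbf x=\mathbf a$. So \eqref{eq:density} has the form required in (c),
and the resulting kernel is \eqref{eq:series}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Until independence of $R$ is proved, we write $\K^\xi_R$ for the right-hand
side of \eqref{eq:kernel}.

\begin{lem}\label{lem:kernel}
Fix $s,t>0$, and let $R$ be admissible for $\xi\in\mN$. Then the integral
defining $\K^\xi_R$ converges absolutely and is continuous in $(x,y)$. If
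$\xi^{(n)}\to\xi$ $\Phi$-moderately, then $R$ is admissible for $\xi^{(n)}$ for
all large $n$, and $\K_R^{\xi^{(n)}}\to\K_R^\xi$ locally uniformly in $(x,y)$.
\end{lem}

\begin{proof}
Let $x,y$ range over a compact set. For $z=u+iv\in\Gamma_R$ we have
$\Re(z-x)^2=\frac34u^2+O(|u|+1)$ and $|z|^2=\frac54u^2+O(|u|+1)$, so
$|p(s,x|z)|\le Ce^{-|z|^2/4s}$. Also $|p(t,-iy|y')|\le Ce^{-y'^2/2t}$. Together
with Lemma~\ref{lem:key} and \eqref{eq:adm}, this gives
\begin{equation}
|p(s,x|z)\,p(t,-iy|y')|\le Ce^{-(|z|^2+y'^2)/4T},\qquad
|\Phi(\xi,z,iy')|\le e^{(|z|^2+y'^2)/8T}.
\label{eq:bounds}
\end{equation}
The integrand in \eqref{eq:kernel} is thus bounded by
\[
\frac{2C\,e^{-(|z|^2+y'^2)/8T}}{|iy'-z|}.
\]
This is integrable on $\Gamma_R\times\R$, since $(u^2+(y'-v)^2)^{-1/2}$ is
locally integrable in the variables $(u,y'-v)$. The bound is the same for all
$x,y$ considered and for all configurations satisfying \eqref{eq:adm}. By
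\eqref{eq:moderate} these include $\xi^{(n)}$ for large $n$. Dominated
convergence proves all the assertions; for uniformity, take the supremum over
$x,y$ inside the integral.
\end{proof}

The next lemma is standard, and we include its proof for completeness.

\begin{lem}\label{lem:fdd}
Let $(\Xi_n(t))_{t>0}$ be determinantal with kernel $\K_n$. Suppose that
$\K_n\to\K$ locally uniformly in $(x,y)$ for all $s,t>0$. Then the finite
dimensional distributions of $\Xi_n$ converge weakly to those of a
determinantal process with kernel $\K$.
\end{lem}

\begin{proof}
Fix $\T$ and $f$. By Hadamard's inequality, the $k$-th term of the series
\eqref{eq:det} for $\K_n$ is at most $C^kk^{k/2}/k!$ in modulus, uniformly in
$n$. These series therefore converge to the series for $\K$. In particular the
expectations in \eqref{eq:det} are bounded in $n$ for every $f$. Taking $f\ge0$
with $f\ge1$ on a given compact set shows that the laws of
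$(\Xi_n(t))_{t\in\T}$ are tight in $\mM^{\T}$. Replacing $f$ by $2f$ shows that
the exponential in \eqref{eq:det} is uniformly integrable. Every limit point
therefore satisfies \eqref{eq:det} with kernel $\K$, and it is unique because
the Laplace functional determines the law. The limits are consistent as $\T$
varies, and Kolmogorov's extension theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $\xi\in\mN$ {\it good} if $\K^\xi=\K^\xi_R$ does not depend on the
admissible $R$, and there is a process with $\Xi(0)=\xi$ that is determinantal
with this kernel. Its law is then unique. Lemmas~\ref{lem:kernel} and
\ref{lem:fdd} give the following statement.
\begin{itemize}
\item[$(*)$] If the $\xi^{(n)}$ are good and converge $\Phi$-moderately to
$\xi\in\mN$, then $\xi$ is good, the kernels converge locally uniformly, and
the finite dimensional distributions converge.
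\end{itemize}
Indeed, any two numbers admissible for $\xi$ are admissible for $\xi^{(n)}$
when $n$ is large, so they give the same limit. Time zero can be included
because $\xi^{(n)}\to\xi$ vaguely.

Let $\xi\in\mM_0$ be finite. Then $Q_\xi(z,iy')$ is a rational function of $z$
that is bounded at infinity, and $p(s,x|z)$ has Gaussian decay in
$\overline{D_R}$. The residue theorem and \eqref{eq:res} give
\[
\frac1{2\pi i}\int_{\Gamma_R}p(s,x|z)\,Q_\xi(z,iy')\,dz
=\sum_{a\in\xi}p(s,x|a)\,\Phi(\xi,a,iy').
\]
So $\K^\xi_R$ equals \eqref{eq:series}, and $\xi$ is good by
Proposition~\ref{prop:finite}.

A finite configuration with multiple points is the $\Phi$-moderate limit of
the simple configurations obtained by moving its points slightly apart. It is
good by $(*)$, and by (a) the process so obtained is Dyson's model. Finally,
any $\xi\in\mN$ is the $\Phi$-moderate limit of the $\xi_L$, so $(*)$ proves
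(i). All of $\mN$ is now known to be good, and $(*)$ becomes (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:series}}

The hypothesis gives $\xi([-L,L])=O(L^\alpha)$. For large $n$, each of
$[n,n+1]$ and $[-n-1,-n]$ therefore contains a gap of length at least
$cn^{-\alpha}$, with $c>0$ fixed. The midpoints of these gaps lie in
$S(\xi)\setminus\supp\xi$, which proves the first assertion.

Fix $s,t,x,y$ and an admissible $R$. For $r\in S(\xi)$ put $v_r=R+|r|/2$, so
that $z_r=r+iv_r\in\Gamma_R$, and let
\[
\Pi(r)=\prod_{a\in\xi,\ a\neq r}\frac{|a-z_r|}{|a-r|}
=\prod_{a\in\xi,\ a\neq r}\Big(1+\frac{v_r^2}{(a-r)^2}\Big)^{1/2}\ \ge1 .
\]
There are $O(|r|^\alpha)$ points with $|a|\le2|r|$, and each contributes
$O(\log|r|)$ to $\log\Pi(r)$. The other points contribute at most
$2v_r^2\sum_{a\in\xi,\,|a|>2|r|}a^{-2}=o(r^2)$. Hence
\begin{equation}
\Pi(r)=e^{o(r^2)}\qquad\text{as }|r|\to\infty\text{ in }S(\xi).
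\label{eq:Pi}
\end{equation}

Let $r\in S(\xi)\setminus\supp\xi$, and let $z$ lie on the vertical segment from
$\overline{z_r}$ to $z_r$. Since $|a-z|\ge|a-r|$ for real $a$, we have
\[
|\Phi(\xi,z,iy')|\le\Pi(r)\,|\Phi(\xi,z_r,iy')| .
\]
Moreover $|p(s,x|z)|\le|p(s,x|z_r)|$ and $|iy'-z|\ge|r|\ge1$. By
\eqref{eq:bounds} at $z_r$, the double integral in \eqref{eq:kernel}, with
$\Gamma_R$ replaced by this segment, is
\begin{equation}
O\big(v_r\,\Pi(r)\,e^{-r^2/8T}\big),
\label{eq:small}
\end{equation}
which tends to zero by \eqref{eq:Pi}.

Now apply the residue theorem to $p(s,x|z)Q_\xi(z,iy')$ on
$D_R\cap\{r_-<\Re z<r_+\}$, and integrate against $p(t,-iy|y')\,dy'$. By
\eqref{eq:res} the residues give the partial sum of \eqref{eq:series} over
$r_-<a<r_+$. Each of its integrals converges, by \eqref{eq:bounds} at $z=iR$.
As $r_\pm\to\pm\infty$ the two vertical sides contribute nothing, and the rest
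of the boundary gives the double integral in \eqref{eq:kernel}. This proves the
second assertion.

If instead $r\in S(\xi)\cap\supp\xi$, then
\[
|\Phi(\xi,r,iy')|=\frac{v_r}{|iy'-r|}\,\Pi(r)\,|\Phi(\xi,z_r,iy')| .
\]
So the term $a=r$ of \eqref{eq:series} also obeys the bound \eqref{eq:small}.
By \eqref{eq:Pi} and $M_2(\xi)<\infty$, these bounds are summable. \qed

\subsection{Proof of Corollary \ref{cor:KT}}

Condition (C.3) gives $M_\alpha(\xi)<\infty$ for $\alpha\in(1/\kappa,2)$. Thus
$\mX_0\cup\mY\subset\mN$, and Theorem~\ref{thm:main} yields (iii) and shows that
the processes in (i) and (ii) are well defined. It remains to apply
Theorem~\ref{thm:series}.

Let $\xi\in\mX_0$. By (C.2)(ii), $|b^2-a^2|\ge1/C_2$ for points $a,b$ of $\xi$
with $b\ne\pm a$. So for large $|a|$ every other point is at distance at least
$1/\{C_2(2|a|+1)\}\ge a^{-2}$ from $a$. Hence $a\in S(\xi)$, and (i) follows.

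Let $\xi\in\mY_0$. The midpoint of $I_k$ has modulus of order $|k|^\kappa$, and
its distance from $\supp\xi$ is at least a constant times $|k|^{\kappa-1}$.
Since $\kappa-1>-2\kappa$, it lies in $S(\xi)\setminus\supp\xi$ for large
$|k|$. This gives (ii).

Finally, for real $a$ the function $\Phi(\xi,a,\cdot)$ is defined in
\cite{KT10} through the windows $[a-L,a+L]$ rather than $[-L,L]$. On
$\mX_0\cup\mY$ the limit is the same. The two products differ by factors
$1+O(1/L)$ coming from points within distance $|a|$ of $\pm L$, and there are
only $o(L)$ such points. Under (C.3) their number is $O(L^{1/\kappa-1})$. Under
(C.2)(ii), applied at any one of them, it is $O(1+L^{1-\beta})$. \qed

\medskip\noindent{\bf Remark 1.}
On $\mY_0$ the terms of \eqref{eq:series} need not tend to zero. Let $\xi$
consist of $\Z$ and the points $\pm(n+e^{-n^3})$, $n\ge1$. Lemma~\ref{lem:key}
gives $|F_\xi(w)|\le Ce^{C|w|^2}$. Dividing out the two zeros near $n$ and
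using the maximum principle, we get $|F_\xi'(n)|\le e^{-n^3+O(n^2)}$. The term
$a=n$ equals
\[
\frac{p(s,x|n)}{F_\xi'(n)}\int_\R p(t,-iy|y')\frac{F_\xi(iy')}{iy'-n}\,dy' .
\]
The function $y'\mapsto p(t,-iy|y')F_\xi(iy')$ is nonzero and has Gaussian
decay, so one of its moments does not vanish. Expansion in $1/n$ shows that the
integral has the exact order of a power of $n$. The terms are therefore
unbounded.

\medskip\noindent{\bf Remark 2.}
The relaxation from the lattice $\xi^\Z=\sum_{\ell\in\Z}\delta_\ell$ follows by
the computation of \cite{KT10}. We have
$\Phi(\xi^\Z,\ell,w)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik(w-\ell)}dk$, and Poisson
summation turns the series in \eqref{eq:series} into
\[
\frac1{2\pi}\int_{-\pi}^{\pi}dk\,e^{k^2(t-s)/2+ik(y-x)}
\sum_{n\in\Z}e^{2\pi inx-2\pi sn(\pi n-k)} .
\]
For $|k|<\pi$ and $n\ne0$ we have $n(\pi n-k)>0$. By dominated convergence,
only the term $n=0$ survives when $s$ and $t$ are replaced by $s+u$ and $t+u$
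and $u\to\infty$. Together with the heat kernel term, it is the extended sine
kernel of \cite{NF98}. Lemma~\ref{lem:fdd} then gives convergence to the
stationary process.

\end{document}
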